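# Generalized Synchronization in the Vector Complex Ginzburg–Landau Equation: Proof, Rate and Mutual Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the vector complex Ginzburg–Landau equation show that its two components approach the relation $|A_+|^2+|A_-|^2=1$ as the coupling $\gamma$ tends to 1. We prove this for slowly varying initial fields whose total intensity is bounded above and away from zero. The proof covers the whole Benjamin–Feir stable range and any dimension, uniformly in the system size. The error is of order $1-\gamma$, and we compute its leading term. This accuracy lasts exactly as long as an explicit flow with values in the three-sphere stays regular. Any solution that remains close to the relation, chaotic or not, obeys the corrected law. In one dimension without linear dispersion, synchronization lasts at least for times of order $(1-\gamma)^{-4/3}$. For generic data, the mutual information of the amplitudes equals $\ln[1/(1-\gamma)]$ plus an explicit constant, up to a vanishing error.

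## 1. Introduction

Coupled chaotic oscillators can follow a common trajectory [Pecora & Carroll, 1990]. They can also stay different while obeying a functional relation, which is called generalized synchronization [Rulkov *et al.*, 1995]. Amengual *et al.* [1997] found a spatiotemporal form of this effect in two coupled complex Ginzburg–Landau equations. Hernández-García *et al.* [1999] studied it for the vector complex Ginzburg–Landau (VCGL) equation in one and two dimensions. In their simulations, holes in one component travel with pulses in the other. As $\gamma\to1^-$, the amplitudes concentrate on the circle $|A_+|^2+|A_-|^2=1$ and their mutual information grows.

Defects of this equation have been analyzed for real coefficients [Pismen, 1994] and for weak coupling [Aranson & Pismen, 2000]. Hoyuelos *et al.* [2003] studied their instabilities and confirmed the circle law numerically. To our knowledge, the law has not been proved for general complex coefficients, and the asymptotics of its error and of the mutual information have not been derived.

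The closest rigorous results are of two kinds. Phase equations have been justified for a single phase [Melbourne & Schneider, 2004; van Baalen, 2004; Doelman *et al.*, 2009; Alexopoulos & de Rijk, 2025]. They cannot describe a hole, where a phase is undefined. Sphere-valued limits are known for real Ginzburg–Landau systems [Chen & Struwe, 1989; Feng *et al.*, 2018]. They use an energy law that is unavailable here. There are also formal reductions of conservative two-component condensates to spin dynamics [Qu *et al.*, 2016; Congy *et al.*, 2016], and sigma models for driven systems built from symmetry [Zelle *et al.*, 2026].

In this paper we prove the circle law with its first correction (Sec. 2) and identify the dynamics of the synchronized structures (Sec. 3). We then reach longer times in one dimension (Sec. 4) and compute the mutual information (Sec. 5). The initial fields must vary slowly, but either component may vanish and the polarization is arbitrary. Some such restriction is necessary, since plane waves far from the circle exist for every $\gamma$.

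## 2. Vector complex Ginzburg–Landau equation close to $\gamma=1$

The VCGL equation is

$$\partial_tA_\pm=A_\pm+a\nabla^2A_\pm-b\left(|A_\pm|^2+\gamma|A_\mp|^2\right)A_\pm,\qquad a=1+i\alpha,\quad b=1+i\beta. \tag{1}$$

We write $A=(A_+,A_-)$, $S=|A|^2$ and $\varepsilon=1-\gamma\ge0$. We assume Benjamin–Feir stability, $D=1+\alpha\beta>0$, which holds in all the simulations of Hernández-García *et al.* [1999].

We work on $\mathbb R^d$, so periodic boxes of every size are included. The norm $\|\cdot\|$ is the supremum in space. Constants never depend on $\varepsilon$, on the scale $\delta$ below, or on the box. In this section they are uniform on compact sets of $(\alpha,\beta)$ with $D>0$.

Where $A\ne0$, we use a vector form of the isochron coordinate [Winfree, 1980]:

$$A=e^{-i\beta t}e^{br}u,\qquad r=\ln|A|,\qquad u\in\mathbb S^3\subset\mathbb C^2. \tag{2}$$

With $u^\perp=(-\bar u_-,\bar u_+)$, define real $v_j$ and complex $\psi_j$ by

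$$\partial_ju=iv_ju+\psi_ju^\perp .$$

Such moving frames go back to Hasimoto [1972], and Melcher [2011] used them for damped spins. This frame is regular at the zeros of either component. Finally, put

$$E=|\nabla u|^2,\qquad N(u)=\operatorname{diag}(|u_-|^2,|u_+|^2),\qquad n=2|u_+|^2|u_-|^2,$$

$$\lambda_\varepsilon[u]=\varepsilon n-E-\alpha\operatorname{div}v .$$

**Theorem 1.** *For each $K\ge1$ there are $c\in(0,1]$ and $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $\varepsilon\le\delta^2$. Suppose that $K^{-1}\le|A|\le K$ and $\|\nabla A\|\le\delta$ at $t=0$. Then the solution exists for $0\le t\le c\delta^{-2}$, with $(2K)^{-1}\le|A|\le2K$ and*

$$\|\nabla A\|+\sqrt t\left(\|\nabla^2A\|+\|u_t\|\right)\le C\delta,\qquad \|S-1\|\le C\left(e^{-2t}+\frac{\delta}{\sqrt{1+t}}\right). \tag{3}$$

*For each $\theta\in(0,c)$ and $\theta\delta^{-2}\le t\le c\delta^{-2}$, we have $u=O(1)$, $S-1=O(\delta^2)$, and*

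$$S=1+\lambda_\varepsilon[u]+O(\delta^4), \tag{4}$$

$$u_t=a\nabla^2u+b\left(\varepsilon N(u)-\lambda_\varepsilon[u]\right)u+O(\delta^4). \tag{5}$$

*These four estimates may be differentiated. Each space derivative gains a factor $\delta$ and each time derivative a factor $\delta^2$, with constants depending on $\theta$ and on the order.*

Inside a norm, $\nabla^2$ denotes all second derivatives.

**Proof.** *Step 1: equations in the frame.* The field $U=e^{i\beta t}A$ satisfies

$$U_t=a\nabla^2U-b(S-1)U+\varepsilon bN(U)U. \tag{6}$$

Write $p=\nabla r$, $u_t=i\omega u+\zeta u^\perp$ and $N(u)u=nu+\nu u^\perp$, where $\nu=(|u_+|^2-|u_-|^2)u_+u_-$. Since $\partial_ju^\perp=-iv_ju^\perp-\bar\psi_ju$,

$$\nabla^2u=(i\operatorname{div}v-E)u+(\operatorname{div}\psi)u^\perp .$$

The components of (6) along $u$ and $u^\perp$ give

$$\begin{aligned}r_t&=\operatorname{Re}(aG)-(S-1)+\varepsilon Sn,\\ \omega&=\operatorname{Im}(\bar baG),\\ \zeta&=a(\operatorname{div}\psi+2b\,p\cdot\psi)+\varepsilon bS\nu,\end{aligned} \tag{7}$$

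where

$$G=i\operatorname{div}v-E+b\operatorname{div}p+2ib\,p\cdot v+b^2|p|^2 .$$

The choice (2) has removed the fast term $S-1$ from $\omega$. The variable $w=1-1/S$ is linearly damped:

$$w_t=-2w+2f,\qquad f=\operatorname{Re}(aG)/S+\varepsilon n. \tag{8}$$

Equality of the mixed derivatives of $u$ gives

$$\partial_tv_j=\partial_j\omega-2\operatorname{Im}(\bar\psi_j\zeta),\qquad \partial_t\psi_j=\partial_j\zeta+2i(\omega\psi_j-v_j\zeta). \tag{9}$$

The same identities hold with $(t,\omega,\zeta)$ replaced by $(x_k,v_k,\psi_k)$. Thus the curls of $v$ and $\psi$ are quadratic, and $\nabla\operatorname{div}$ equals $\nabla^2$ up to derivatives of quadratic terms. Consequently $Z=(p,v,\psi)$ solves a semilinear system $Z_t=\mathcal LZ+\mathcal N$ whose linear part has constant coefficients:

$$\mathcal L\binom pv=B\nabla^2\binom pv-\binom{2p}0,\qquad \mathcal L\psi=a\nabla^2\psi,\qquad B=\begin{pmatrix}1-\alpha\beta&-\alpha\\ \alpha|b|^2&D\end{pmatrix}.$$

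The nonlinearity $\mathcal N$ is a sum of terms of the types

$$Z\nabla Z,\qquad Z^3,\qquad \varepsilon g_1(r,u)Z,\qquad w\,g_2(r)Z, \tag{10}$$

with smooth $g_1,g_2$. The last type comes from $-\nabla S=-2p-2Swp$.

*Step 2: linear estimate.* We show that, for all $t>0$ and $j\ge0$,

$$\|\nabla^je^{t\mathcal L}Z\|\le C_jt^{-j/2}\|Z\|. \tag{11}$$

For $\psi$ the kernel is a Gaussian. For $(p,v)$, the symbol $\Lambda=-\kappa B-\operatorname{diag}(2,0)$, with $\kappa=|k|^2$, has

$$\operatorname{tr}\Lambda=-2(1+\kappa),\qquad \det\Lambda=(1+\alpha^2)\kappa^2+2D\kappa. \tag{12}$$

Its eigenvalues have real parts at most $-\min\{1+\kappa,\det\Lambda/(2+2\kappa)\}\le-c_0\kappa$. For small $\kappa$ they are separated, so $\Lambda$ is uniformly diagonalizable. For the remaining $\kappa$, the matrices $\Lambda/(1+\kappa)$ lie in a compact set of stable matrices. Hence $|e^{t\Lambda}|\le Ce^{-c'\kappa t}$.

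Put $y=\sqrt t\,k$ and differentiate $e^{t\Lambda}=\exp(-|y|^2B-t\operatorname{diag}(2,0))$ in $y$, using

$$\partial e^Y=\int_0^1e^{sY}(\partial Y)e^{(1-s)Y}ds .$$

Each derivative is bounded by a polynomial times $e^{-c'|y|^2}$, uniformly in $t$. The kernel is therefore $t^{-d/2}\phi_t(x/\sqrt t)$, with $\phi_t$ bounded in the Schwartz space. This proves (11).

*Step 3: proof of (3).* Standard local theory gives a solution of (1) that is smooth for $t>0$ and continues while it is bounded. The function $m(t)=\|Z\|+\sqrt t\,\|\nabla Z\|$ is bounded near $t=0$. Duhamel's formula then gives $\limsup_{t\to0}m\le C\delta$.

Take $M\ge1$ and $c=M^{-4}$. Assume that $m\le M\delta$ and $(2K)^{-1}\le|A|\le2K$ up to some time at most $c\delta^{-2}$. The following constants do not depend on $M$. We have $\|Z\|^2+\varepsilon\le2\delta t^{-1/2}$, so $\|f\|\le CM\delta t^{-1/2}$. By (8),

$$\|w(t)-e^{-2t}w(0)\|\le CM\delta(1+t)^{-1/2}. \tag{13}$$

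Thus $1/S$ stays within $CM\delta$ of $[K^{-2},K^2]$. From (10),

$$\|\mathcal N(s)\|\le C\left(e^{-2s}+M\delta s^{-1/2}\right)m(s).$$

Duhamel's formula and (11) give

$$m(t)\le C\delta+CM^2\delta^2\sqrt t+C\int_0^t\sqrt{\frac t{t-s}}\,e^{-2s}m(s)\,ds .$$

The middle term is at most $C\delta$. The integral $\int_0^t(t/(t-s))^{3/4}e^{-2s}ds$ is bounded uniformly in $t$, so Hölder's inequality yields

$$m(t)^3\le C\delta^3+C\int_0^te^{-2s}m(s)^3ds .$$

By Gronwall's lemma, $m\le C_1\delta$. Choose $M\ge2C_1$ and then $\delta_0$ small. Both assumptions are strictly improved, so they hold up to $c\delta^{-2}$. With (7) and (13), this proves (3).

*Step 4: higher derivatives.* Use the variables $X=\delta x$ and $T=\delta^2t$, and put $Z=\delta\hat Z$, $w=\delta^2\hat w$, $f=\delta^2\hat f$. Estimate (11) is unchanged. So is the form (10), with $\varepsilon/\delta^2\le1$ in place of $\varepsilon$. Equation (8) becomes

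$$\delta^2\hat w_T=-2\hat w+2\hat f. \tag{14}$$

In this step, "bounded" means bounded uniformly in $\delta$ on every interval $[\theta,c]$.

We prove by induction on $s=1,\frac32,2,\dots$ that $\hat Z$ is bounded in $C^s$ and $\hat w$ in $C^{s-1}$. Step 3 gives $s=1$. Assume the claim for $s$. Then $r$ and $u$ are bounded in $C^{s+1}$, so the nonlinearity is bounded in $C^{s-1}$. By (11) and interpolation, the semigroup maps $C^{s-1}$ to $C^{s+1/2}$ with the integrable norm $O(T^{-3/4})$. Hence $\hat Z$ is bounded in $C^{s+1/2}$, and $\hat f$ in $C^{s-1/2}$.

In the latter norm, $\hat w=\delta^{-2}(1-e^{-2r})$ is $O(\delta^{-2})$. Integrating (14) from $\theta/2$ multiplies this initial value by at most $e^{-\theta/\delta^2}$ for $T\ge\theta$. So $\hat w$ is bounded in $C^{s-1/2}$, completing the induction.

Now suppose that $j$ time derivatives of $(r,u,\hat Z,\hat w)$ are bounded in every $C^s$. The equation $r_T=S(\hat f-\hat w)$ and the equations for $u,\hat v,\hat\psi$ contain no negative power of $\delta$. They bound the next time derivative of $r$, $u$, $\hat Z$, and hence of $\hat f$. By (14), $\partial_T^{j+1}\hat w$ is $O(\delta^{-2})$. It solves the differentiated equation (14) with bounded forcing, so it is bounded by the same damping argument.

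It follows that $r$, $\hat p$ and $\hat w-\hat f$ are $O(\delta^2)$ with all derivatives. In the original variables this gives (4), and (7) becomes

$$\omega=D\operatorname{div}v-(\alpha-\beta)E+O(\delta^4),\qquad \zeta=a\operatorname{div}\psi+\varepsilon b\nu+O(\delta^4). \tag{15}$$

These are the components of (5). ∎

The next consequence makes no assumption on the initial field. It applies at arbitrarily late times, and therefore to sustained chaotic states.

**Corollary 2.** *Let $\delta^2=\eta+\varepsilon>0$ be sufficiently small. Suppose that a solution satisfies $\|S-1\|\le\eta$ during $[t-\delta^{-2},t]$. Then at time $t$ we have $\|\nabla A\|\le C\delta$, equation (5) holds, and*

$$|A_+|^2+|A_-|^2=1+2\varepsilon|A_+|^2|A_-|^2-|\nabla A|^2-\alpha\operatorname{div}\operatorname{Im}(\bar A\cdot\nabla A)+O\!\left((\eta+\varepsilon)^2\right). \tag{16}$$

**Proof.** By (6), $U_t=a\nabla^2U+O(\delta^2)$. At time $s$ after the start of the interval, $\|\nabla U\|\le C(s^{-1/2}+\delta^2s^{1/2})$. On the second half this is at most $C_2\delta$, where we take $C_2\ge2$. Apply Theorem 1 with scale $C_2\delta$, starting at $t-c(C_2\delta)^{-2}$. Since $r=O(\delta^2)$ with the stated derivative bounds, (4) is equivalent to (16). ∎

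These results are sharp in three respects.

1. The order of the error is attained. The uniform linearly polarized state has $S=2/(1+\gamma)=1+\varepsilon/2+\dots$. A circularly polarized wave of wavenumber $\delta$ has $S=1-\delta^2$.

2. In a periodic box the uncorrected relation is never exact for a nonuniform state, even at $\gamma=1$. Indeed,
$$\frac12\frac d{dt}\int S=\int\left[S(1-S)+2\varepsilon|A_+|^2|A_-|^2-|\nabla A|^2\right], \tag{17}$$
so $S\equiv1$ forces $\nabla A=0$ when $\varepsilon=0$. Here we claim this for $\gamma=1$ only.

3. Theorem 1 is false for $D<0$. Take $A_-=0$. By (12), the equilibrium $U=(1,0)$ has growing modes in a large periodic box. Its strong unstable manifold contains a nonuniform solution that approaches it exponentially as $t\to-\infty$. By (17), this solution has $\|S-1\|>0$ at some time. Starting a time $C\ln(1/\delta)$ earlier gives admissible data that violate (3) as $\delta\to0$.

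## 3. Dynamics of the localized structures

In the variables $X=\sqrt\varepsilon\,x$ and $T=\varepsilon t$, equation (5) suggests the limit

$$u_T=a\nabla^2u+b\left(N(u)-\lambda[u]\right)u,\qquad |u|=1,\qquad \lambda[u]=n-E-\alpha\operatorname{div}v. \tag{18}$$

A solution of (18) will be smooth for $T>0$ and attain its datum uniformly. We also require $\|\nabla u\|+\sqrt T\|\nabla^2u\|$ to be bounded on each compact time interval of existence. In this section $u^\varepsilon$ denotes the field (2) in the slow variables.

**Theorem 3.** *Let $u_0:\mathbb R^d\to\mathbb S^3$ and $r_0:\mathbb R^d\to\mathbb R$ be bounded and Lipschitz, and let $A(x,0)=e^{br_0(X)}u_0(X)$.*

*(a) Equation (18) has a unique maximal solution with datum $u_0$, defined on $[0,T^*)$. If $T^*<\infty$, then $\|\nabla u\|\to\infty$ as $T\to T^*$.*

*(b) For $0<T_0<T_1<T^*$, as $\varepsilon\to0$,*

$$u^\varepsilon\to u,\qquad \frac{|A_+|^2+|A_-|^2-1}{1-\gamma}\to\lambda[u], \tag{19}$$

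*uniformly on $\mathbb R^d\times[T_0,T_1]$ with all derivatives. The convergence is uniform over data with common bounds on $\|r_0\|$, $\|\nabla r_0\|$ and $\sup_{T\le T_1}\|\nabla u\|$.*

*(c) If $T_0<T^*<\infty$, the supremum of $\|S-1\|/\varepsilon$ over $T_0\le T<T^*$ tends to infinity as $\varepsilon\to0$.*

**Proof.** (a) Apply Theorem 1 with $\delta=C\sqrt\varepsilon$. On a fixed interval in $T$, the fields $u^\varepsilon$ are uniformly Lipschitz in $X$ and satisfy $\|u_T^\varepsilon\|\le CT^{-1/2}$. All their derivatives are bounded away from $T=0$. By Arzelà–Ascoli and (5), a subsequence converges locally to a solution of (18). Taking $r_0=0$ shows that its time of existence is bounded below in terms of $\|\nabla u_0\|$ alone. This gives the continuation criterion.

For any solution, (9) and (15) show that $z=(v,\psi)$ solves a system with diffusion coefficients $D$ and $a$. Its nonlinear terms have the types $z\nabla z$, $z^3$ and $g(u)z$. For two solutions with the same datum, let

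$$Y(T)=\sup_{s\le T}\left(\|u-u'\|+\|z-z'\|+\sqrt s\,\|\nabla(z-z')\|\right).$$

At time $s\le T$, the differences of the nonlinear terms and of $u_T$ are at most $Cs^{-1/2}Y(T)$. Duhamel's formula gives $Y(T)\le C\sqrt T\,Y(T)$. Hence $Y=0$ for small $T$, and uniqueness follows by continuation.

(b) Consider first one interval supplied by Theorem 1. Allow the data of $u^\varepsilon$ and $u$ to depend on $\varepsilon$, with common bounds and with difference tending uniformly to zero. Suppose that convergence fails along a sequence at points $X_j$, and translate these points to the origin.

The solutions of (18) obey the same bounds as $u^\varepsilon$, being limits of such fields. Along a subsequence, both sequences converge locally, with all derivatives for $T>0$, to solutions with the same datum. These limits coincide by (a), a contradiction. Equation (4) gives the second limit in (19).

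At the middle of the interval, $\|\nabla u^\varepsilon\|\le\|\nabla u\|+1$ and $r=O(\varepsilon)$ in $C^1$. We can therefore restart with fixed constants. Finitely many overlapping intervals reach $T_1$.

(c) Otherwise $\|S-1\|\le K\varepsilon$ on $[T_0,T^*)$ along a sequence. Enlarge $K$ so that $1/K<(T^*-T_0)/2$. Corollary 2 bounds $\|\nabla_Xu^\varepsilon\|$ on the second half of this interval. By (b), $\|\nabla u\|$ stays bounded up to $T^*$, contradicting (a). ∎

This explains the pairing of holes and pulses. Wherever $A_+=0$, the other component has $|A_-|^2=1+O(\varepsilon)$, twice its intensity in the linearly polarized background. No common zero can form while (19) holds. In two dimensions, a nondegenerate zero of $u_+$ gives, by the implicit function theorem, a defect of $A_+$ with speed $O(\varepsilon^{1/2})$. Its core has size of order $\varepsilon^{-1/2}$. Hoyuelos *et al.* [2003] observed numerically that these cores grow with $\gamma$.

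Attractors of (18) give synchronization for all time.

**Corollary 4.** *Let $\mathcal B$ be a set of $C^1$ data, possibly in a fixed periodic box in $X$. Suppose there are $K,T_1,\eta>0$ such that every datum within $C^1$ distance $\eta$ of $\mathcal B$ has $T^*>T_1$, $\|\nabla u\|\le K$ on $[0,T_1]$, and $u(T_1)\in\mathcal B$. Then, for $u_0\in\mathcal B$ and small $\varepsilon$, the solution in Theorem 3 satisfies $\|S-1\|\le C\varepsilon$ for all $t\ge T_1/\varepsilon$.*

**Proof.** By Theorem 3(b), $u^\varepsilon(T_1)$ is within $\eta$ of $\mathcal B$ and $r(T_1)=O(\varepsilon)$ in $C^1$. The uniformity in that theorem lets us repeat this step indefinitely. Hence $|A|$ stays bounded above and below, and $\|\nabla A\|\le C\sqrt\varepsilon$ at all times. Apply Theorem 1 on an interval ending at $t$. ∎

The hypothesis holds for a small neighborhood of any stable compact set that attracts a neighborhood uniformly, whether or not its dynamics is chaotic.

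## 4. Long times in the one dimensional case

For $d=1$ and $\alpha=0$ we can exclude singularities of (18) for every $\beta$. We can also go well beyond the natural time $\varepsilon^{-1}$.

**Theorem 5.** *Let $d=1$, $\beta\in\mathbb R$, $K\ge1$ and $|\alpha|\le1/(2+2|\beta|)$. There are positive $c,c_1,C,\varepsilon_0$, depending only on $\beta$ and $K$, with the following property. If $0<\varepsilon\le\varepsilon_0$, and initially $K^{-1}\le|A|\le K$ and $\|A_x\|\le K\sqrt\varepsilon$, then*

$$\|S-1\|+\|A_x\|^2\le C(\varepsilon+\varepsilon^2t)\qquad\text{for}\qquad \frac c{K^2\varepsilon}\le t\le c_1\min\left\{\varepsilon^{-4/3},\ \varepsilon^{-1}|\alpha|^{-1/2}\right\}.$$

*In particular, for $\alpha=0$ every Lipschitz datum of (18) has $T^*=\infty$, and $\|u_X\|^2\le C(1+T)$.*

The proof starts from the Bochner identity for harmonic map flows [Eells & Sampson, 1964]. That identity alone would allow exponential growth. We remove the growth by averaging over great circles.

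**Proof.** Take $c$ valid in Theorem 1 for both bounds $K$ and $2$, and put $t_0=c/(K^2\varepsilon)$. On $[t_0/2,t_0]$ that theorem gives $\|S-1\|+\|A_x\|^2\le C\varepsilon$.

Fix $t_1$ in the stated range and put $\delta^2=M(\varepsilon+\varepsilon^2t_1)$, with $M\ge2K^2$ to be chosen. Then $\delta\to0$ as $\varepsilon\to0$. Assume that $\frac12\le|A|\le2$ and $\|A_x\|\le\delta$ on $[t_0/2,t_2]$, where $t_0\le t_2\le t_1$.

For each $t\in[t_0,t_2]$, apply Theorem 1 from time $t-c\delta^{-2}$. With constants independent of $M$, we get $S-1=O(\delta^2)$, $p=O(\delta^3)$, and

$$u_t=\tau+i\beta Eu+\varepsilon bF+R,\qquad \tau=u_{xx}+Eu,\qquad F=(N(u)-n)u .$$

Here $|R|\le C\sigma\delta^2$ and $|R_x|\le C\sigma\delta^3$, with $\sigma=|\alpha|+\delta^2$.

*The Bochner identity.* Let $\xi=u_x$, and let $\langle\cdot,\cdot\rangle$ be the real scalar product. Then $v=\langle iu,\xi\rangle$ and $E_x=2\langle\xi,\tau\rangle$. Let $\Gamma$ denote differentiation along the geodesic flow $\dot u=\xi$, $\dot\xi=-|\xi|^2u$, and put $\Psi(u,\xi)=2\langle\xi,bF(u)\rangle$.

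Since $\langle u,bF\rangle=0$, we have $\Gamma\Psi=2\langle\xi,(bF)_x\rangle$. Also $E_{xx}=2|\tau|^2+2\langle\xi,\tau_x\rangle$. With $L=\partial_t-\partial_x^2-2\beta v\partial_x$, it follows that

$$LE=-2|\tau|^2+\varepsilon\Gamma\Psi+2\langle\xi,R_x\rangle. \tag{20}$$

*The corrector.* Along each great circle, $\Psi$ is a trigonometric polynomial of bounded degree. Write $\Psi=\sum_k\Psi_k$ with $\Gamma\Psi_k=ik|\xi|\Psi_k$, and define for $\xi\ne0$

$$Q(u,\xi)=\sum_{k\ne0}\frac{\Psi_k}{ik|\xi|+2\beta v}.$$

This function is real, smooth and homogeneous of degree zero in $\xi$, hence bounded. It is invariant under a common phase rotation of $u$ and $\xi$. Since $\Gamma v=\Gamma|\xi|=0$,

$$\Gamma^2Q+2\beta v\,\Gamma Q=\Gamma\Psi .$$

Let $Q_u$ and $Q_\xi$ be its horizontal and vertical derivatives on the tangent bundle of the sphere, and let $\nabla_x$ be the covariant derivative. Each vertical derivative costs a factor $|\xi|^{-1}$, and $\nabla_x\xi=\tau$. The chain rule gives

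$$\begin{aligned}Q_x&=\Gamma Q+Q_\xi\cdot\tau,\\ Q_{xx}&=\Gamma^2Q+Q_\xi\cdot\nabla_x\tau+O\!\left(|\tau|+|\tau|^2/E\right),\\ Q_t&=Q_u\cdot u_t+Q_\xi\cdot\nabla_xu_t .\end{aligned}$$

Phase invariance says that $Q_u\cdot iu+Q_\xi\cdot\nabla_x(iu)=0$. So the term $i\beta Eu$ contributes to $Q_t$ only $\beta E_x\,Q_\xi\cdot iu=O(|\tau|)$. The terms containing $\nabla_x\tau$ cancel in $LQ$, leaving

$$LQ=-\Gamma\Psi+O\!\left(|\tau|+|\tau|^2/E+\varepsilon+|R|+|R_x|/\sqrt E\right). \tag{21}$$

*The maximum principle.* Put $P=E+\varepsilon Q$, cutting $Q$ off smoothly where $E<\varepsilon$. Where $E\ge C_0\varepsilon$, with $C_0$ large, (20) and (21) give

$$LP\le-|\tau|^2+C\varepsilon|\tau|+C(\varepsilon^2+\sigma\delta^4)\le C(\varepsilon^2+\sigma\delta^4).$$

Elsewhere, and at time $t_0$, we have $P\le C\varepsilon$. Both $P$ and the drift $v$ are bounded, so the maximum principle on the line gives

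$$E\le C\varepsilon+C(\varepsilon^2+\sigma\delta^4)t_1 .$$

Since $|A_x|^2\le C(E+p^2)$,

$$\|A_x\|^2\le C\left(M^{-1}+\sigma\delta^2t_1+\delta^4\right)\delta^2 .$$

Fix $M$ with $C/M\le\frac14$. Because $t_1\ge t_0$, we have $\delta^2\le C_M\varepsilon^2t_1$. Hence

$$\sigma\delta^2t_1\le C_M\left(|\alpha|\varepsilon^2t_1^2+\varepsilon^4t_1^3\right)\le C_M(c_1^2+c_1^3).$$

For small $c_1$ and $\varepsilon_0$, the assumptions on $[t_0/2,t_2]$ are strictly improved. They therefore hold up to $t_1$, which proves the estimate. The last assertion follows from Theorem 3(a) and (b). ∎

## 5. Mutual information

Following Amengual *et al.* [1997], we regard the amplitudes at a random space-time point as random variables. In the setting of Theorem 3, choose $(X,T)$ uniformly in a closed box $\Omega\subset\mathbb R^d\times(0,T^*)$. Let $I$ be the mutual information without binning, $h$ the differential entropy, $\rho=|u_+|^2$ and $\lambda=\lambda[u]$.

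**Theorem 6.** *Suppose that the space-time gradients of $\rho$ and $\lambda$ are linearly independent at some point with $0<T<T^*$. Then $h(\rho)$ and $h(\rho,\lambda)$ are finite, and as $\gamma\to1^-$,*

$$I(|A_+|,|A_-|)=\ln\frac1{1-\gamma}+2h(\rho)-h(\rho,\lambda)+o(1). \tag{22}$$

**Proof.** Put $\rho_\pm=|A_\pm|^2$ and $\ell=(S-1)/\varepsilon$. Squaring the amplitudes does not change $I$, and the affine map $(\rho_+,\ell)\mapsto(\rho_+,\rho_-)$ has Jacobian $\varepsilon$. Whenever the entropies are finite,

$$I=\ln(1/\varepsilon)+h(\rho_+)+h(\rho_-)-h(\rho_+,\ell).$$

We must show that these three entropies converge. The difficulty lies at critical points, where the densities may be unbounded.

*Analyticity.* The fields $(u,v,\psi)$ solve a semilinear parabolic system with constant diffusion coefficients. Its nonlinearity is polynomial in the fields, their conjugates and their first derivatives. Replacing $X$ by $X+\chi(T-T_0)$ adds a term $\chi\cdot\nabla$.

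For a sectorial equation with analytic nonlinearity, the solution is jointly analytic in time and parameters after the initial time [Henry, 1981, Sec. 3.4]. Apply this in the space of bounded uniformly continuous functions, with parameter $\chi$. It shows that $u$ is analytic in $(X,T)$ for $T>0$. This is the parameter trick of Angenent [1990].

By hypothesis, some $2\times2$ minor $J$ of the derivative of $(\rho,\lambda)$ is a nonzero analytic function. Complete $(\rho_+,\ell)$ with the $d-1$ coordinates not used in that minor, obtaining a map $\Phi_\varepsilon:\Omega\to\mathbb R^{d+1}$. By (19), $\Phi_\varepsilon$ converges with all derivatives to a map $\Phi$. Its Jacobian $J_\varepsilon$ converges in the same sense to $\pm J$.

Near each point, some directional derivative of $J_\varepsilon$, possibly of order zero, is bounded away from zero uniformly for small $\varepsilon$. We use the sublevel inequality: if $|g^{(k)}|\ge1$ on an interval, with $k\ge1$, then $\{|g|\le s\}$ has length at most $C_ks^{1/k}$ [Carbery *et al.*, 1999]. Fubini's theorem and a finite cover give $\vartheta\in(0,1)$ with

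$$\int_\Omega|J_\varepsilon|^{-\vartheta}\le C. \tag{23}$$

*A uniform bound on the densities.* Partition $\Omega$, up to a null set, into maximal dyadic boxes $V$ whose diameter satisfies $d_V\le c_2\inf_V|J_\varepsilon|$. Maximality and the Lipschitz bound on $J_\varepsilon$ give $\sup_V|J_\varepsilon|\le Cd_V$.

The least singular value of $\Phi_\varepsilon'$ is at least $|J_\varepsilon|/C$, and $\Phi_\varepsilon''$ is bounded. So $\Phi_\varepsilon$ is injective on each $V$ if $c_2$ is small. The image of Lebesgue measure on $V$ then has a density $\mu_V\le C/d_V$, of mass $|V|$.

Choose $q>1$ with $(d+2)(1-1/q)=\vartheta$. Then

$$\|\mu_V\|_{L^q}\le|V|^{1/q}(C/d_V)^{1-1/q}\le C|V|\,d_V^{-\vartheta}\le C\int_V|J_\varepsilon|^{-\vartheta}.$$

Summing and using (23) bounds the probability density of $\Phi_\varepsilon$ in $L^q$, uniformly in $\varepsilon$.

*Convergence.* Outside a set of arbitrarily small measure, $\Omega$ is a finite union of closed boxes on which $\Phi$ is a diffeomorphism. On these boxes, the change of variables formula shows that the image densities converge boundedly almost everywhere. Hence the full densities converge in $L^1$.

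Their supports lie in a fixed compact set, so the marginals also converge in $L^1$ and are bounded in $L^q$. Vitali's theorem gives $h(\rho_+,\ell)\to h(\rho,\lambda)$ and $h(\rho_+)\to h(\rho)$, with finite limits. The same argument for $(\rho_-,\ell)$ gives $h(\rho_-)\to h(1-\rho)=h(\rho)$. ∎

The hypothesis is generic. Take $u_0=e^{i\sin X_1}(\cos\varphi,\sin\varphi)$ with $0<\varphi<\pi/4$. At $T=0$,

$$\nabla\rho=0,\qquad \rho_T=-2\cos^2\!\varphi\,\sin^2\!\varphi\,\cos2\varphi\ne0,\qquad \lambda=n-\cos^2X_1+\alpha\sin X_1 .$$

So the minor in $(X_1,T)$ is nonzero somewhere. For data with bounded derivatives of all orders, this minor is continuous up to $T=0$. Its initial value at a given point is a polynomial in finitely many derivatives of $u_0$. It is therefore nonzero for an open dense set of such data.

The proof of Theorem 6 uses only local convergence. By Corollary 2 and Theorem 1, any family of sustained states with $\|S-1\|\le K\varepsilon$ has a subsequence converging locally to a solution of (18), on windows placed arbitrarily late. Formula (22) holds on those windows whenever that limit satisfies the hypothesis.

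Hernández-García *et al.* [1999] reported that the binned information approaches the binned entropy $H$. This depends on the bins. Take $k\ge2$ equal bins on $[0,1]$, assigning larger values to the last bin. Since $\rho$ has a density, the bin probabilities converge.

For bins in the intensities, the bin of $\rho$ almost surely determines that of $1-\rho$, and conversely. Thus $H-I\to0$. For bins in the moduli, $H-I$ has a positive limit whenever $\sqrt\rho$ crosses $1/k$ in $\Omega$. Indeed, the first two bins of $|A_+|$ then both occur with the last bin of $|A_-|$.

## 6. Conclusions

We have proved generalized amplitude synchronization for slowly varying fields throughout the Benjamin–Feir stable range, in any dimension and uniformly in the system size. The deviation from the circle is $(1-\gamma)\lambda[u]$ to leading order, and the hole–pulse structures follow equation (18). For generic data the mutual information diverges as $\ln[1/(1-\gamma)]$, with coefficient exactly one. The corrected relation (16) holds at all times for every state that remains near the circle.

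We have not shown that random initial data enter this regime, or that (18) is chaotic. Global regularity of (18) is proved here only for $d=1$ and $\alpha=0$. For other parameters, Theorem 3 shows that it is equivalent to the persistence of $O(1-\gamma)$ accuracy on every finite interval of slow time.

## References

Alexopoulos, J. & de Rijk, B. [2025] "Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations," arXiv:2508.08637.

Amengual, A., Hernández-García, E., Montagne, R. & San Miguel, M. [1997] "Synchronization of spatiotemporal chaos: The regime of coupled spatiotemporal intermittency," *Phys. Rev. Lett.* **78**, 4379.

Angenent, S. [1990] "Nonlinear analytic semiflows," *Proc. Roy. Soc. Edinburgh A* **115**, 91.

Aranson, I. S. & Pismen, L. M. [2000] "Interaction of vortices in a complex vector field and stability of a 'vortex molecule'," *Phys. Rev. Lett.* **84**, 634.

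Carbery, A., Christ, M. & Wright, J. [1999] "Multidimensional van der Corput and sublevel set estimates," *J. Amer. Math. Soc.* **12**, 981.

Chen, Y. & Struwe, M. [1989] "Existence and partial regularity results for the heat flow for harmonic maps," *Math. Z.* **201**, 83.

Congy, T., Kamchatnov, A. M. & Pavloff, N. [2016] "Dispersive hydrodynamics of nonlinear polarization waves in two-component Bose–Einstein condensates," arXiv:1607.08760.

Doelman, A., Sandstede, B., Scheel, A. & Schneider, G. [2009] "The dynamics of modulated wave trains," *Mem. Amer. Math. Soc.* **199**, no. 934.

Eells, J. & Sampson, J. H. [1964] "Harmonic mappings of Riemannian manifolds," *Amer. J. Math.* **86**, 109.

Feng, Z., Hong, M.-C. & Mei, Y. [2018] "Convergence of the Ginzburg–Landau approximation for the Ericksen–Leslie system," arXiv:1804.08203.

Hasimoto, H. [1972] "A soliton on a vortex filament," *J. Fluid Mech.* **51**, 477.

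Henry, D. [1981] *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer).

Hernández-García, E., Hoyuelos, M., Colet, P., Montagne, R. & San Miguel, M. [1999] "Spatiotemporal chaos, localized structures and synchronization in the vector complex Ginzburg–Landau equation," arXiv:chao-dyn/9902018.

Hoyuelos, M., Hernández-García, E., Colet, P. & San Miguel, M. [2003] "Dynamics of defects in the vector complex Ginzburg–Landau equation," *Physica D* **174**, 176; arXiv:nlin/0110017.

Melbourne, I. & Schneider, G. [2004] "Phase dynamics in the complex Ginzburg–Landau equation," *J. Differential Equations* **199**, 22.

Melcher, C. [2011] "Global solvability of the Cauchy problem for the Landau–Lifshitz–Gilbert equation in higher dimensions," arXiv:1105.1597.

Pecora, L. M. & Carroll, T. L. [1990] "Synchronization in chaotic systems," *Phys. Rev. Lett.* **64**, 821.

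Pismen, L. M. [1994] "Energy versus topology: Competing defect structures in 2D complex vector field," *Phys. Rev. Lett.* **72**, 2557.

Qu, C., Pitaevskii, L. P. & Stringari, S. [2016] "Magnetic solitons in a binary Bose–Einstein condensate," *Phys. Rev. Lett.* **116**, 160402.

Rulkov, N. F., Sushchik, M. M., Tsimring, L. S. & Abarbanel, H. D. I. [1995] "Generalized synchronization of chaos in directionally coupled chaotic systems," *Phys. Rev. E* **51**, 980.

van Baalen, G. [2004] "Phase turbulence in the complex Ginzburg–Landau equation via Kuramoto–Sivashinsky phase dynamics," *Commun. Math. Phys.* **247**, 613.

Winfree, A. T. [1980] *The Geometry of Biological Time* (Springer).

Zelle, C. P., John, G., Supple, O., Daviet, R. & Diehl, S. [2026] "Far-from-equilibrium scaling of non-abelian Goldstone modes," arXiv:2608.13666.
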